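\documentclass[onecolumn,11pt,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\SSNR}{\mathbf{SSNR}}
\newcommand{\Gc}{\mathbf{G}_c}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Distributed Detection over Noisy Networks:\\ A Short Proof of the Error Exponent Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jakoveti\'c, Moura, and Xavier showed that a consensus+innovations detector with weights $b_0/(a+k)$ has exponentially small error probability at \emph{every sensor} of a network with \emph{noisy links}, and they bounded the exponent explicitly. We prove their theorem by two one-step calculations, with no auxiliary lemma and no convergence theorem. After multiplication by the time $k$, the recursion for the mean has an exact solution that is affine in $k$, and the variance has an affine bound that each step preserves. The proof gives better constants and bounds valid at finite times, and it extends to sub-Gaussian noises. We also correct the original statement: the lower bound on the mean must be replaced by its positive part before it is squared.
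\end{abstract}
\hspace{.43cm}\textbf{Keywords:} Distributed detection, consensus+innovations, noisy links, error exponent.

\section{Introduction}
\label{sec:intro}
A group of sensors must decide between two hypotheses from a stream of noisy measurements. A fusion center that sees all the data up to time $k$ errs with probability about $e^{-Ck}$, where $C$ is the Chernoff information. Without a fusion center, each sensor keeps its own decision variable, moves it toward those of its neighbors (consensus), and adds in its latest measurement (innovations). If the links are noisy, every consensus step also corrupts the decision variable.

Jakoveti\'c, Moura, and Xavier~\cite{JMX} showed that exponential decay survives this corruption when the consensus weights are $\alpha_k=b_0/(a+k)$. Their main result, \cite[Theorem~3]{JMX}, identifies the limiting mean of the decision variables, bounds their variances, and deduces a lower bound on the error exponent of each sensor.\footnote{Statements and numbers from~\cite{JMX} refer to the arXiv version of August 2011. We have not compared it with the journal version.} We ask three questions about this theorem.
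\begin{enumerate}
\item \emph{Does the mean require a convergence theorem?} It does not. The recursion for $k$ times the mean is solved exactly by $(a+k)\mu_\infty$, where $\mu_\infty$ is the claimed limit, and the distance between two solutions never grows.
\item \emph{Does the variance require solving the recursion?} It does not. If we bound the variances of a family of weighted averages of the sensors simultaneously, the bound passes from time $k$ to time $k+1$ in one line.
\item \emph{Is anything lost?} No. Under the same assumptions, the bias term becomes $N$ times smaller, where $N$ is the number of sensors, and a factor $3$ in the variance becomes $1+2/\sqrt N$.
\end{enumerate}

\mypar{Brief comment on the literature} The detector descends from running consensus~\cite{Braca}. For links without additive noise, references~\cite{Bajovic1,Bajovic2} study its error exponent, and~\cite{Carpentiero} quantifies the loss due to decentralization beyond the exponent. Reference~\cite{Kar} introduces consensus+innovations detectors for noisy links and obtains exponents for identical Gaussian sensors. Reference~\cite{JMX} allows the sensors to differ, and its proof is the only one of that theorem that we know.

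That proof derives a perturbed recursion for the error in the mean, computes the spectrum of the perturbation, splits the error into two components, and applies a deterministic Robbins--Siegmund lemma~\cite{Polyak}. For the variance, it expands the state in products of weight matrices and separates five terms. A second limit argument, indicated by analogy with the first, then controls an average of the norms of these products. Our proof needs neither limit argument, and it has no perturbation term and no matrix products. Another possible route is the asymptotic theory of stochastic approximation~\cite{Chung,Chen}, which is used for noisy networks in~\cite{Kar,Rajagopal}. It characterizes the exact limiting covariance by a Lyapunov equation. However, it rests on a convergence theorem, and the solution of the equation would still have to be bounded.

We keep two ingredients of~\cite{JMX}: the contraction of the weight matrices orthogonally to the consensus direction, and the use of spectral norms to bound the noise terms. Guessing a bound and verifying it by induction is a familiar device for step sizes of order $1/k$; see, e.g., \cite[Theorem~4.7]{Bottou}. What we add is the exact solution~\eqref{eq:exact} and the induction hypothesis~\eqref{eq:ind}.

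\mypar{Paper organization} Sections~\ref{sec:model} and~\ref{sec:assump} recall the setting of~\cite{JMX}. Section~\ref{sec:main} states the theorem and compares it with the original. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:ext} treats non-Gaussian noises, and Section~\ref{sec:concl} concludes. The Appendix shows that the correction to the original statement is necessary.

\mypar{Notation} We write $\one$ for the all-ones vector, $e_i$ for the $i$-th coordinate vector, and $\mathrm{Diag}(g)$ for the diagonal matrix with diagonal $g$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. Also, $t_+=\max\{t,0\}$, and $\mathcal Q(t)$ is the probability that a standard normal variable exceeds $t$.

\section{Binary Hypothesis Testing: Network and Detectors}
\label{sec:model}
This section defines the detector of~\cite{JMX} and the constants that enter its error exponent.

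\subsection{Network}
The $N\ge2$ sensors are the vertices of a simple undirected graph. Its Laplacian $\Lap$ is given by $[\Lap x]_i=\sum_{j}(x_i-x_j)$, where $j$ runs over the neighbors of $i$. It is symmetric, satisfies $\Lap\one=0$, and has eigenvalues $0=\lambda_1(\Lap)\le\lambda_2(\Lap)\le\dots\le\lambda_N(\Lap)$.

\subsection{Measurements and centralized detector}
Under hypothesis $H_l$, $l=0,1$, the vector of measurements at time $k\ge1$ is $y(k)=m_l+\zeta(k)$. The signals $m_0,m_1\in\mathbb R^N$ are known, and the sensing noise $\zeta(k)$ has mean zero and covariance $S_\zeta$. With $g=S_\zeta^{-1}(m_1-m_0)$, the vector of innovations is
\[
\eta(k)=\mathrm{Diag}(g)\Big(y(k)-\frac{m_1+m_0}{2}\Big).
\]
It has mean $m_\eta$ under $H_1$, mean $-m_\eta$ under $H_0$, and covariance $S_\eta$ under both, where
\[
m_\eta=\tfrac12\,\mathrm{Diag}(g)(m_1-m_0),\qquad S_\eta=\mathrm{Diag}(g)\,S_\zeta\,\mathrm{Diag}(g).
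\]
For Gaussian noise, $\one^\top\eta(k)$ is the log-likelihood ratio of $y(k)$, and the centralized detector thresholds its running average.

\subsection{Distributed detector: Consensus+Innovations}
The vector $x(k)$ of decision variables starts at $x(1)=\eta(1)$ and evolves by
\begin{equation}
\label{eq:alg}
x(k+1)=\frac{k}{k+1}\big(W(k)x(k)+\alpha_kv(k)\big)+\frac{1}{k+1}\eta(k+1),\qquad W(k)=I-\alpha_k\Lap .
\end{equation}
Here $v_i(k)$ is the sum of the noises on the links into sensor $i$, and $v(k)$ has covariance $S_v$. Sensor $i$ decides for $H_1$ when $x_i(k)>0$, and its error probability is $P^e_i(k)$. We write $\mu(k)$ for the mean of $x(k)$ and $\sigma_i^2(k)$ for the variance of $x_i(k)$, both under $H_1$.

\subsection{Signal-to-noise ratios}
The sensing signal-to-noise ratio is $\SSNR=(m_1-m_0)^\top S_\zeta^{-1}(m_1-m_0)$. By the definitions of $m_\eta$ and $S_\eta$,
\begin{equation}
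\label{eq:sums}
\one^\top m_\eta=\tfrac12\SSNR,\qquad \one^\top S_\eta\one=\SSNR .
\end{equation}
As in~\cite{JMX}, the communication gain $\Gc$ and the constants $c_\mu$, $c_\sigma$ are
\begin{equation}
\label{eq:const}
\Gc=\frac{\SSNR/N}{\|S_v\|},\qquad
c_\mu=\frac{2\sqrt N\,\|m_\eta\|}{\SSNR/N},\qquad
c_\sigma=\frac{\|S_\eta\|}{\SSNR/N}.
\end{equation}

\section{Modeling Assumptions and Preliminaries}
\label{sec:assump}
\subsection{Modeling assumptions}
\begin{assumption}[Gaussian noises]
\label{as:noise}
The vectors $\zeta(k)\sim\mathcal N(0,S_\zeta)$ and $v(k)\sim\mathcal N(0,S_v)$, $k\ge1$, are mutually independent, and both covariances are positive definite.
\end{assumption}
\begin{assumption}[Connectedness]
$\lambda_2(\Lap)>0$.
\end{assumption}
\begin{assumption}[Weights]
\label{as:weights}
$\alpha_k=b_0/(a+k)$, where $a\ge b_0\lambda_N(\Lap)>0$.\footnote{The formula for $\alpha_k$ in \cite[Assumption~3]{JMX} interchanges $a$ and $b_0$. We use the form in which that paper defines and analyzes the detector.}
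\end{assumption}
\begin{assumption}[Global detectability]
\label{as:detect}
$\SSNR>0$.
\end{assumption}
These are the assumptions of~\cite{JMX}, except that~\cite{JMX} also requires
\begin{equation}
\label{eq:extra}
b_0>\frac{c_\mu-1}{\lambda_2(\Lap)} .
\end{equation}
We use~\eqref{eq:extra} only to conclude that our bound on the exponent is positive.

\subsection{Error probability and Chernoff information}
Since~\eqref{eq:alg} is linear, $x_i(k)$ is Gaussian, and its variance is positive for $k\ge2$. Changing the hypothesis only reverses the sign of its mean. Hence, for any prior probabilities, the Chernoff bound $\mathcal Q(t)\le e^{-t^2/2}$, $t\ge0$, gives
\begin{equation}
\label{eq:tail}
P^e_i(k)=\mathcal Q\Big(\frac{\mu_i(k)}{\sigma_i(k)}\Big)\le\exp\Big(-\frac{\mu_i^2(k)}{2\sigma_i^2(k)}\Big)\qquad\text{if }\mu_i(k)\ge0 .
\end{equation}
The benchmark is the exponent of the centralized detector, $C=\SSNR/8$.

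\section{Consensus+Innovations Detection: Performance Analysis}
\label{sec:main}
We state the theorem in terms of
\begin{equation}
\label{eq:delta}
b=b_0\lambda_2(\Lap),\qquad
\delta=\frac{c_\mu}{\sqrt N\,(1+b)}=\frac{2N\|m_\eta\|}{(1+b)\,\SSNR},\qquad
\kappa=1+\frac{2}{\sqrt N}.
\end{equation}

\begin{theorem}
\label{thm:main}
Under Assumptions~\ref{as:noise}--\ref{as:detect}, the following hold at every sensor $i$.
\begin{enumerate}
\item \emph{Moments:}
\begin{align}
\lim_{k\to\infty}\mu(k)&=\mu_\infty:=(I+b_0\Lap)^{-1}m_\eta,\label{eq:T1}\\
\lim_{k\to\infty}\mu_i(k)&\ge\frac{\SSNR}{2N}\,(1-\delta),\label{eq:T2}\\
\limsup_{k\to\infty}k\,\sigma_i^2(k)&\le\frac{\SSNR}{N^2}\Big(1+\kappa\,\frac{Nc_\sigma}{1+b}+\frac{Nb_0^2}{\Gc}\Big).\label{eq:T3}
\end{align}
\item \emph{Error exponent:}
\begin{equation}
\label{eq:T4}
\liminf_{k\to\infty}-\frac1k\log P^e_i(k)\ge\frac{\SSNR}{8}\;\frac{(1-\delta)_+^2}{1+\kappa\,\frac{Nc_\sigma}{1+b}+\frac{Nb_0^2}{\Gc}} .
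\end{equation}
If~\eqref{eq:extra} holds, then $\delta<1/\sqrt N$, so this bound is strictly positive.
\end{enumerate}
\end{theorem}

Four remarks precede the proof, which is in Section~\ref{sec:proof}.

\textbf{1. Relation to the original theorem.} Theorem~3 of~\cite{JMX} asserts \eqref{eq:T1}--\eqref{eq:T4} under the additional condition~\eqref{eq:extra}, with $N\delta$ in place of $\delta$, with $3$ in place of $\kappa$, and with no positive part. Since $\delta<N\delta$ and $\kappa<3$, Theorem~\ref{thm:main} implies its three moment claims exactly as printed. It also implies its exponent bound whenever $N\delta\le1$, that is, whenever its lower bound on the mean is nonnegative.

\textbf{2. A necessary correction.} Condition~\eqref{eq:extra} allows $N\delta>1$. In that case the printed exponent bound squares a negative lower bound, and it is false in general: in the Appendix it exceeds the centralized exponent. Theorem~\ref{thm:main} gives a valid positive exponent in this range too. Thus the conclusion of~\cite{JMX} that all sensors have exponentially decaying error holds under exactly the hypotheses stated there.

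\textbf{3. Finite times.} The proof establishes that, for every $k\ge1$,
\begin{equation}
\label{eq:finite}
\|\mu(k)-\mu_\infty\|\le\frac{2a\|\mu_\infty\|}{k},\qquad
k\,\sigma_i^2(k)\le\frac{\SSNR}{N^2}+b_0^2\|S_v\|+\Big(1+\frac ak\Big)\frac{\kappa\|S_\eta\|}{1+b}.
\end{equation}
With~\eqref{eq:T2} and~\eqref{eq:tail}, these bound $P^e_i(k)$ itself once the resulting lower bound on $\mu_i(k)$ is positive.

\textbf{4. Identical sensors.} Suppose that $S_\zeta$ is diagonal and that $[m_1-m_0]_i^2/[S_\zeta]_{ii}$ does not depend on $i$. Then $m_\eta=\frac{\SSNR}{2N}\one$ and $S_\eta=\frac{\SSNR}{N}I$. So $\mu_\infty=m_\eta$, and the cross term $2u^\top S_\eta h$ in~\eqref{eq:step} below vanishes. The same proof gives~\eqref{eq:T4} with $0$ in place of $\delta$ and $1$ in place of $\kappa c_\sigma$. This is the bound of \cite[Theorem~4]{JMX}, for which the details are omitted there.

\section{Proof of Theorem~\ref{thm:main}}
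\label{sec:proof}
Subsection~\ref{sub:setup} rescales the detector, and Subsection~\ref{sub:proof} proves the claims in order. We work under $H_1$.

\subsection{The rescaled detector}
\label{sub:setup}
Put $z(k)=k\,x(k)$ and $z(0)=0$. Then~\eqref{eq:alg} and its initial condition become
\begin{equation}
\label{eq:z}
z(k+1)=W(k)z(k)+\eta(k+1)+k\alpha_kv(k),\qquad k\ge0,
\end{equation}
where the last term is zero for $k=0$. The three terms on the right are independent.

Let $u=\one/N$ and $h_i=e_i-u$, so that $h_i\perp\one$ and $\|h_i\|\le1$. By Assumption~\ref{as:weights}, the symmetric matrix $W(k)$ has eigenvalues $1-b_0\lambda_j(\Lap)/(a+k)\in[0,1]$ for all $k\ge0$. Hence $\|W(k)\|\le1$ and $W(k)u=u$, and
\begin{equation}
\label{eq:contract}
W(k)h\perp\one,\qquad (a+k)\,\|W(k)h\|\le(a+k-b)\,\|h\|\qquad\text{for all }h\perp\one .
\end{equation}

\subsection{Proof}
\label{sub:proof}
\begin{IEEEproof}[Claims~\eqref{eq:T1} and~\eqref{eq:T2}]
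Since $m_\eta=\mu_\infty+b_0\Lap\mu_\infty$,
\begin{equation}
\label{eq:exact}
W(k)\,(a+k)\mu_\infty+m_\eta=(a+k)\mu_\infty-b_0\Lap\mu_\infty+m_\eta=(a+k+1)\mu_\infty .
\end{equation}
So $(a+k)\mu_\infty$ obeys the same recursion as $\mathbb E\,z(k)$. As $\|W(k)\|\le1$, the distance between the two never exceeds its value $a\|\mu_\infty\|$ at $k=0$. Therefore $\|k\mu(k)-k\mu_\infty\|\le2a\|\mu_\infty\|$, which proves~\eqref{eq:T1}.

The symmetric matrix $(I+b_0\Lap)^{-1}$ fixes $u$ and has norm $1/(1+b)$ on $\one^\perp$. Writing $e_i=u+h_i$ and using~\eqref{eq:sums}, we get
\[
[\mu_\infty]_i=m_\eta^\top u+m_\eta^\top(I+b_0\Lap)^{-1}h_i\ge\frac{\SSNR}{2N}-\frac{\|m_\eta\|}{1+b},
\]
which is~\eqref{eq:T2}.
\end{IEEEproof}

\begin{IEEEproof}[Claim~\eqref{eq:T3}]
Let $\mathcal H=\{h\perp\one:\|u+h\|\le1\}$. This set contains $h_i$, and $W(k)$ maps it into itself because $u+W(k)h=W(k)(u+h)$. For $h\in\mathcal H$, put
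\[
V_k(h)=\mathrm{Var}\big((u+h)^\top z(k)\big),\qquad A=\frac{\SSNR}{N^2}+b_0^2\|S_v\|,\qquad B=\kappa\|S_\eta\| .
\]
By~\eqref{eq:z}, and then by $k\alpha_k\le b_0$, \eqref{eq:sums}, $\|u\|=1/\sqrt N$, and $\|h\|\le\|u+h\|\le1$,
\begin{align}
V_{k+1}(h)-V_k\big(W(k)h\big)&=(u+h)^\top\big(S_\eta+k^2\alpha_k^2S_v\big)(u+h)\nonumber\\
&\le u^\top S_\eta u+2u^\top S_\eta h+h^\top S_\eta h+b_0^2\|S_v\|\;\le\;A+B\|h\| .\label{eq:step}
\end{align}
We show by induction on $k$ that
\begin{equation}
\label{eq:ind}
V_k(h)\le kA+\frac{a+k}{1+b}\,B\|h\|\qquad\text{for all }h\in\mathcal H .
\end{equation}
This holds for $k=0$, since $V_0=0$. If it holds for $k$, apply it to $W(k)h$ and use~\eqref{eq:contract} and~\eqref{eq:step}:
\[
V_{k+1}(h)\le kA+\frac{a+k-b}{1+b}\,B\|h\|+A+B\|h\|=(k+1)A+\frac{a+k+1}{1+b}\,B\|h\| .
\]
This completes the induction. Since $V_k(h_i)=k^2\sigma_i^2(k)$, we obtain $k\sigma_i^2(k)\le A+(1+a/k)B/(1+b)$. By~\eqref{eq:const}, the limit $A+B/(1+b)$ of this bound is the right side of~\eqref{eq:T3}.
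\end{IEEEproof}

\begin{IEEEproof}[Claim~\eqref{eq:T4}]
If $\delta\ge1$, the bound is zero and there is nothing to prove. If $\delta<1$, then $\mu_i(k)>0$ for large $k$ by~\eqref{eq:T2}, and~\eqref{eq:tail} gives
\[
-\frac1k\log P^e_i(k)\ge\frac{\mu_i^2(k)}{2k\,\sigma_i^2(k)} .
\]
Inserting~\eqref{eq:T2} and~\eqref{eq:T3} yields~\eqref{eq:T4}. Finally, \eqref{eq:extra} says that $c_\mu<1+b$, which is $\delta<1/\sqrt N$.
\end{IEEEproof}

\section{Extensions to Non-Gaussian Noises}
\label{sec:ext}
Part~1 of Theorem~\ref{thm:main} uses only independence and the first two moments of the noises, as~\cite{JMX} observes for its own proof. Part~2 extends to sub-Gaussian noises. Suppose that the noises are independent, have mean zero, and satisfy
\[
\log\mathbb E\,e^{w^\top\zeta(k)}\le\tfrac12w^\top S_\zeta w,\qquad
\log\mathbb E\,e^{w^\top v(k)}\le\tfrac12w^\top S_vw\qquad\text{for all }w\in\mathbb R^N .
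\]
The positive definite matrices $S_\zeta$ and $S_v$ need no longer be the covariances. Define the detector and all constants from them by the same formulas as before.

The argument for the mean is unchanged. Redefine $V_k(h)$ as the least $V\ge0$ such that
\[
\log\mathbb E\exp\big(t\,(u+h)^\top(z(k)-\mathbb E\,z(k))\big)\le\tfrac12t^2V\qquad\text{for all }t\in\mathbb R .
\]
This quantity is the same under both hypotheses. Logarithmic moment generating functions add over independent terms, so~\eqref{eq:step} holds with its equality replaced by ``$\le$'', and~\eqref{eq:ind} follows as before. Let $\overline V_k$ be the right side of~\eqref{eq:ind} at $h=h_i$. When $\mu_i(k)>0$, the Chernoff bound under each hypothesis gives $P^e_i(k)\le\exp\big(-k^2\mu_i^2(k)/(2\overline V_k)\big)$. Hence~\eqref{eq:T4} still holds.

\section{Conclusion}
\label{sec:concl}
We proved the main theorem of~\cite{JMX}, with its sign condition corrected and its constants improved, from one identity and one induction. Both rely on the same cancellation. Along an eigenvector of the Laplacian with eigenvalue $\lambda$, a consensus step lowers $a+k$ by exactly $b_0\lambda$, and an input of size $1+b_0\lambda$ then raises it to $a+k+1$. This accounts for the matrix $(I+b_0\Lap)^{-1}$ in the mean and for the factor $1/(1+b_0\lambda_2(\Lap))$ in the variance.

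\appendix[The positive part cannot be dropped]
This Appendix is not used in the proof of Theorem~\ref{thm:main}. The exponent bound printed in \cite[Theorem~3]{JMX} is
\begin{equation}
\label{eq:printed}
\frac{\SSNR}{8}\;\frac{\big(1-\frac{\sqrt N\,c_\mu}{1+b}\big)^2}{1+3\frac{Nc_\sigma}{1+b}+\frac{Nb_0^2}{\Gc}} .
\end{equation}
Take the complete graph on $N=16$ vertices, so that $\lambda_2(\Lap)=\lambda_N(\Lap)=16$. Let $S_\zeta=I$, $m_1-m_0=\one$, $S_v=I/16$, $a=16$, and $0<b_0\le1$. Assumptions~\ref{as:noise}--\ref{as:detect} hold, and $\SSNR=\Gc=c_\mu=16$, $c_\sigma=1$.

For $b_0=1$, condition~\eqref{eq:extra} holds and~\eqref{eq:printed} equals $2\,(47/17)^2/(82/17)=2209/697>3$. But the centralized exponent is $C=2$, and no test based on the measurements and independent noise can do better.

For identical sensors, \cite{JMX} states that $c_\mu=1$, whereas~\eqref{eq:const} gives $c_\mu=N$. The intended constant may therefore be $c_\mu/N$. With that reading the bias term of~\cite{JMX} is exactly our $\delta$, and Theorem~\ref{thm:main} covers it for every $b_0>0$. The positive part is still needed. In the example, \eqref{eq:extra} now reduces to $b_0>0$, and for $b_0=1/160$, $b=1/10$, the value of~\eqref{eq:printed} exceeds $2\,(29/11)^2/45>0.3$. On the other hand, $\mu_i(k)=1/2$ for all $k$, $S_\eta=I$, and $W(k)h=(1-\frac{b}{a+k})h$ for $h\perp\one$. The equality in~\eqref{eq:step} gives $V_{k+1}(h)\ge V_k(W(k)h)+\|h\|^2$. Since $k(1-\frac{b}{a+k})^2\ge k-2b$, induction yields $V_k(h)\ge k\|h\|^2/(1+2b)$. As $\|h_i\|^2=15/16$, we get $k\sigma_i^2(k)\ge25/32$. So $P^e_i(k)\ge\mathcal Q(\sqrt{8k/25})$, and the true exponent is at most $4/25<0.3$.

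\begin{thebibliography}{99}
\bibitem{JMX} D.~Jakoveti\'c, J.~M.~F. Moura, and J.~Xavier, ``Distributed detection over noisy networks: Large deviations analysis,'' arXiv:1108.1410, 2011. Journal version: \emph{IEEE Trans. Signal Process.}, vol.~60, no.~8, pp.~4306--4320, 2012.
\bibitem{Braca} P.~Braca, S.~Marano, V.~Matta, and P.~Willett, ``Asymptotic optimality of running consensus in testing binary hypotheses,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~2, pp.~814--825, 2010.
\bibitem{Bajovic1} D.~Bajovi\'c, D.~Jakoveti\'c, J.~Xavier, B.~Sinopoli, and J.~M.~F. Moura, ``Distributed detection over random networks: Large deviations performance analysis,'' arXiv:1012.4668, 2010.
\bibitem{Bajovic2} D.~Bajovi\'c, D.~Jakoveti\'c, J.~M.~F. Moura, J.~Xavier, and B.~Sinopoli, ``Large deviations performance of consensus+innovations distributed detection with non-Gaussian observations,'' arXiv:1111.4555, 2011.
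\bibitem{Carpentiero} M.~Carpentiero, F.~Scala, V.~Matta, and A.~H. Sayed, ``A fundamental limit in decentralized decision-making,'' arXiv:2609.07479, 2026.
\bibitem{Kar} S.~Kar, R.~Tandon, H.~V. Poor, and S.~Cui, ``Distributed detection in noisy sensor networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.
\bibitem{Polyak} B.~T. Polyak, \emph{Introduction to Optimization}. New York: Optimization Software, 1987.
\bibitem{Chung} K.~L. Chung, ``On a stochastic approximation method,'' \emph{Ann. Math. Statist.}, vol.~25, no.~3, pp.~463--483, 1954.
\bibitem{Chen} S.~Chen, A.~M. Devraj, A.~Bu\v{s}i\'c, and S.~Meyn, ``Explicit mean-square error bounds for Monte-Carlo and linear stochastic approximation,'' arXiv:2002.02584, 2020.
\bibitem{Rajagopal} R.~Rajagopal and M.~J. Wainwright, ``Network-based consensus averaging with general noisy channels,'' arXiv:0805.0438, 2008.
\bibitem{Bottou} L.~Bottou, F.~E. Curtis, and J.~Nocedal, ``Optimization methods for large-scale machine learning,'' \emph{SIAM Review}, vol.~60, no.~2, pp.~223--311, 2018.
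\end{thebibliography}
\end{document}
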